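# Torsion and free products in the concordance group of virtual knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boden and Nagel asked for the structure of the long virtual knot concordance group modulo the classical one, and whether this quotient has torsion. We construct a non-classical element of order two. We also split the quotient as a free product with a free factor of infinite rank, so the centre of the virtual concordance group is exactly the classical concordance group. Finally, we prove that Turaev's cobordism group of open strings is free.

## 1. Introduction

We work smoothly. Let $\mathcal{VC}$ be the concordance group of long virtual knots [T2], and let $\mathcal C$ be the classical concordance group. Let $\mathcal{FC}$ be the concordance group of long flat knots, that is, Turaev's cobordism group of open strings [T1]. Forgetting over/under information gives a surjection $\mathcal{VC}\to\mathcal{FC}$.

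### Previous results

Boden and Nagel [BN] proved that $\mathcal C$ embeds in $\mathcal{VC}$, where it is central. They asked whether one can describe $\mathcal{VC}/\mathcal C$ and whether it contains torsion. The strongest structural results I know are the following.

- Turaev's polynomials [T2] show that $\mathcal{VC}/\mathcal C$ is infinitely generated; see Boden and Karimi [BK].
- Chrisman [Ch] proved that $\mathcal{VC}$ is not abelian.
- Chrisman and Mukherjee [CM] studied torsion in algebraic concordance groups of virtual knots. They record as open whether $\mathcal{VC}$ has any non-classical element of finite order.
- Silver and Williams [SW] showed that open strings need not commute up to homotopy. I know of no earlier determination of $\mathcal{FC}$.

### New results

**Theorem A.** *There is an element of order two in $\mathcal{VC}$ that does not lie in $\mathcal C$. In particular, $\mathcal{VC}/\mathcal C$ has torsion.*

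A long virtual knot can be drawn as an arc on a compact surface $S$, with its ends on $\partial S$. Call such a diagram *elementary* if $S$ is a disc or an annulus, or if the arc is homotopic rel endpoints into $\partial S$. Let $\mathcal N\supset\mathcal C$ be the subgroup generated by elementary diagrams.

**Theorem B.** *There is a free product decomposition*
$$\mathcal{VC}/\mathcal C\;=\;F * T * (\mathcal N/\mathcal C),$$
*where $F$ is free of countably infinite rank and $T$ is a free product of a possibly empty family of groups of order two. Consequently the centre of $\mathcal{VC}$ is exactly $\mathcal C$.*

**Theorem C.** *The group $\mathcal{FC}$ is free of countably infinite rank.*

Write $w_K$ for the writhe polynomial of the closure of $K$.

**Corollary D.** *Long virtual knots whose polynomials $w_K(t)-w_K(t^{-1})$ are linearly independent freely generate a free subgroup of $\mathcal{VC}$.*

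For example, by the table in [HNNS], any long knots with closures 3.1 and 4.26 generate a free group of rank two.

We do not determine $\mathcal N/\mathcal C$ or the number of factors of $T$. The element in Theorem A lies in $\mathcal N$.

### Method

Higa, Nakamura, Nakanishi and Satoh [HNNS] build invariants from the cycles cut out at the crossings of a diagram and the intersection numbers between pairs of these cycles. These numbers also form Turaev's based matrices [T1].

We work in every covering space of a 3-manifold that realizes a relation. Based loops representing such cycles determine which crossings survive in a cover. Intersection numbers on the lifted surfaces force the letters of the relation to cancel in pairs. The use of covers extends Turaev's coverings of strings and the universal cover argument of [BN].

For Theorem A, lifting to a cover produces a classical link. We obstruct its sliceness with ideas of Casson and Gordon [CG] and of Cha's work on Bing doubles [Cha]. Section 6 is independent of Sections 3–5.

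## 2. Crossing loops and primes

In Sections 2–4, $\mathcal G$ denotes either $\mathcal{VC}$ or $\mathcal{FC}$. In the flat case we put $\mathcal C=1$.

A *representative* $(S,K)$ consists of a compact connected oriented surface $S$ and a diagram $K$ on it. The underlying generic path $\gamma$ joins two distinct points of $\partial S$. In the virtual case the crossings carry over/under information, so $K$ is an arc in $S\times I$. The Gauss diagram of $K$ determines a class $[K]\in\mathcal G$.

Products are formed by gluing surfaces along short boundary intervals about the endpoints. The inverse is represented by the *mirror*, obtained by reversing the orientations of both $S$ and $K$.

We use the following criterion. See [BN, §§2.2 and 3.2] and [CKS] for the virtual case, and [T1] for the flat case.

**Sliceness criterion.** *Glue $(S_1,K_1),\dots,(S_n,K_n)$ cyclically to obtain a closed diagram on a surface $\Sigma$. Then $[K_1]\cdots[K_n]=1$ if and only if $\Sigma$ lies in the boundary of an oriented 3-manifold $W$ such that the closed knot bounds an embedded disc in $W\times I$. In the flat case the condition is that the closed curve be null-homotopic in $W$.*

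Any surface carrying the same Gauss diagram may be used, since stabilizations and destabilizations are realized by handles attached away from the diagram. The manifold $W$ need not be compact: one can pass to a compact neighbourhood of the projected disc and fill unwanted boundary components with handlebodies.

Suppose $\gamma$ passes through a crossing $c$ at times $s<s'$. The *crossing loop* of $c$ is $\gamma[0,s']\,\gamma[0,s]^{-1}$. Its homology class $\gamma_c$ is one of the two cycles at $c$ in [HNNS]. The crossing loops freely generate the fundamental group of a regular neighbourhood $B(K)$ of $\gamma$. Define
$$\ell(x)=\min_{[K]=x}\operatorname{genus}B(K)=\min_{[K]=x}\tfrac12\operatorname{rank}\,(\gamma_c\cdot\gamma_d)_{c,d}.$$
Then $\ell(x^{-1})=\ell(x)$ and $\ell(xy)\le\ell(x)+\ell(y)$, so $\Theta=\ell^{-1}(0)$ is a subgroup.

Capping boundary circles shows that every element of $\Theta$ has a representative on a disc or an annulus. Hence $\mathcal C\le\Theta\le\mathcal N$. A planar representative with both ends on one boundary circle is classical.

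In the flat case $\mathcal N=1$. Indeed, a path crossing an annulus is homotopic to an embedded arc. A path homotopic into $\partial S$ can be moved into a collar, where it is classical.

Call $x\notin\mathcal N$ *prime* if, in every factorization $x=y_1\cdots y_k$ with $\sum\ell(y_i)\le\ell(x)$, exactly one factor has positive length. By induction on $\ell$, the group $\mathcal G$ is generated by $\mathcal N$ and the primes.

The *family* of a prime $x$ is $\Theta x\Theta\cup\Theta x^{-1}\Theta$. All its members are primes of length $\ell(x)$. A representative $(S,K)$ of a prime $x$ is *reduced* if:

1. $S$ has genus $\ell(x)$;
2. $K$ has the fewest crossings among all genus $\ell(x)$ representatives of members of the family;
3. $S$ is obtained from $B(K)$ by capping the boundary circles that contain no endpoint.

Every family has a reduced representative, and the mirror of a reduced representative is reduced. For a reduced representative, the crossing loops generate $\pi_1S$, and each circle of $\partial S$ contains an endpoint.

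## 3. Lifting a relation

Fix a relation $[K_1]\cdots[K_n]=1$ with $n\ge2$, and a connected manifold $W$ as in the criterion. Let $\widetilde W$ be its universal cover, with deck group $G$. Fix a closed lift $\tilde\gamma_1\cdots\tilde\gamma_n$ of the closed curve.

Let $X_i$ be the component of the preimage of $S_i$ containing $\tilde\gamma_i$. Let $G_i\le G$ be its stabilizer, which is the image of $\pi_1S_i$.

For $H\le G$, the surface $S_i^H=X_i/(H\cap G_i)$ lies in the boundary of $\widetilde W/H$ and carries a lift $K_i^H$ of $K_i$. A crossing of $K_i$ survives in $K_i^H$ exactly when its crossing loop maps into $H$.

If $K_i$ is elementary, then $[K_i^H]\in\mathcal N$. This is because covers of discs and annuli are planar, and homotopies into the boundary lift.

We repeatedly use one fact: *two cycles on the boundary of an oriented 3-manifold have intersection number zero if both bound in the manifold.* In particular, all closed curves on $\partial\widetilde W$ have intersection number zero.

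**Lemma 1.** *For every $H\le G$ we have $[K_1^H]\cdots[K_n^H]=1$. If $H\cap G_i=1$, then $[K_i^H]\in\mathcal C$.*

*Proof.* The disc lifts to the cover, which gives the first statement.

If $H\cap G_i=1$, then $K_i^H$ is the diagram on $\tilde\gamma_i$. Its regular neighbourhood is planar, since its intersection form vanishes. Suppose the endpoints lay on different boundary circles of this neighbourhood. One of those circles, pushed slightly inward, would meet the closed curve $\tilde\gamma_1\cdots\tilde\gamma_n$ exactly once. This is impossible. ∎

The genus of a possibly noncompact surface means half the rank of its intersection form. For $i\ne j$ put $g_{ij}=\operatorname{genus}S_j^{G_i}$.

**Lemma 2.** *We have $g_{ij}=g_{ji}$ and $\sum_{j\ne i}g_{ij}\le\operatorname{genus}S_i$.*

*Proof.* Let $H\le G_i$, and use rational homology. The map $\pi_1S_i^H\to\pi_1(\widetilde W/H)=H$ is onto. So there is a linear map
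$$\sigma:\bigoplus_{j\ne i}H_1(S_j^H)\to H_1(S_i^H)$$
such that $a-\sigma a$ bounds in $\widetilde W/H$ for every $a$. The surfaces have disjoint interiors, so
$$0=(a-\sigma a)\cdot(b-\sigma b)=a\cdot b+\sigma a\cdot\sigma b.$$
Comparing ranks gives $\sum_{j\ne i}\operatorname{genus}S_j^H\le\operatorname{genus}S_i^H$.

Taking $H=G_i$ gives the stated inequality. Taking $H=G_i\cap G_j$ gives $g_{ij}\le g_{ji}$, and symmetry gives equality. ∎

**Lemma 3.** *Suppose each representative in the relation is elementary or reduced, and $K_i$ is reduced. Then there is $j\ne i$ such that $K_j$ is reduced, $G_i=G_j$, and $[K_j]\in\Theta[K_i]^{-1}\Theta$.*

*Proof.* Apply Lemma 1 with $H=G_i$. It writes $[K_i]^{-1}$ as the product, in cyclic order, of the $[K_j^{G_i}]$ with $j\ne i$. By Lemma 2,
$$\sum_{j\ne i}\ell([K_j^{G_i}])\le\sum_{j\ne i}g_{ij}\le\ell([K_i]).$$
By primality, exactly one factor has positive length. For its index $j$,
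$$[K_j^{G_i}]\in\Theta[K_i]^{-1}\Theta.$$
Hence $g_{ij}=\ell([K_i])>0$, and $g_{ik}=0$ for every other $k$. This factor is not in $\mathcal N$, so $K_j$ is not elementary and is therefore reduced.

Apply the same argument to $j$. Since $g_{ji}=g_{ij}>0$, it selects $i$. Thus $K_i$, $K_j$, $K_j^{G_i}$ and $K_i^{G_j}$ all represent members of one family, on surfaces of minimal genus. Lifting cannot create crossings, so condition 2 gives
$$\operatorname{cr}K_i\le\operatorname{cr}K_j^{G_i}\le\operatorname{cr}K_j\le\operatorname{cr}K_i^{G_j}\le\operatorname{cr}K_i,$$
where $\operatorname{cr}$ counts crossings.

So every crossing of $K_j$ survives in $K_j^{G_i}$. It follows that $[K_j^{G_i}]=[K_j]$. Since the crossing loops generate $G_j$, it also follows that $G_j\le G_i$. Symmetrically, $G_i\le G_j$. ∎

## 4. Cancellation

In the next two lemmas we assume that $n=4$, that $K_1$ and $K_3$ are reduced, and that $G_1=G_3=:A$. The representatives $K_2$ and $K_4$ are arbitrary.

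Let $\tilde p,\tilde q$ be the initial and terminal points of $\tilde\gamma_1$. Call the paths $g\tilde\gamma_2$ and $g\tilde\gamma_4$, for $g\in A$, *bridges*. Each joins $X_1$ to $X_3$ and misses their interiors. Call their endpoints *feet*.

The feet on $X_1$ are the points of $A\tilde p\cup A\tilde q$, that is, all the lifts of the endpoints of $K_1$. So every component of $\partial X_1$ contains a foot.

**Lemma 4.**

1. *$X_1$ and $X_3$ are simply connected.*
2. *If a path in $\partial\widetilde W$ misses the interiors of $X_1$ and $X_3$ and joins two feet of $X_1$, then these feet lie on the same component of $\partial X_1$. The same holds for $X_3$.*
3. *$G_2\cap G_4=1$.*

*Proof.* (1) Let $a$ be a simple closed curve in the interior of $X_1$. It has intersection number zero with every closed curve, so it separates $X_1$.

Any two feet are joined outside the interior of $X_1$, through bridges and $X_3$. If $a$ separated two feet, we would obtain a closed curve having intersection number $\pm1$ with $a$. So one side $Y$ of $a$ contains no foot, and hence no component of $\partial X_1$.

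Give $X_1$ a metric lifted from $S_1$. Every point is within bounded distance of a foot, so $Y$ lies within bounded distance of $a$. Thus $Y$ is compact and planar with boundary $a$, and is a disc. Therefore $X_1$ is simply connected. The same argument applies to $X_3$.

It follows that $A\cong\pi_1S_1$ is free. Since $S_1$ has positive genus, we may view $X_1$ as a convex region of the hyperbolic plane bounded by geodesic lines. Its feet are cyclically ordered, and each boundary line contains a bi-infinite sequence of them. Stabilizers of boundary lines are maximal cyclic subgroups of $A$, and those of distinct lines intersect trivially.

(2) Suppose such a path $\delta$ joins feet $b_1,b_2$ on different lines. Both cyclic intervals between them contain infinitely many feet. By proper discontinuity, only finitely many bridges meet $\delta$. Choose feet $b_3,b_4$, one in each interval, whose bridges miss $\delta$.

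Close up $\delta$ by an arc in $X_1$. Form a second closed curve from the two chosen bridges and arcs in $X_1$ and $X_3$. The two closed curves meet only in $X_1$, where their endpoints alternate. Their intersection number is $\pm1$, a contradiction.

(3) The feet $\tilde p$ and $\tilde q$ lie on different lines, since otherwise $K_1$ would be elementary. Let $v\in G_2\cap G_4$.

If $v\notin A$, travel from $\tilde p$ to $v\tilde p$ in $X_4$, then along $v\tilde\gamma_1$, then from $v\tilde q$ to $\tilde q$ in $X_2$. Since $vX_1\ne X_1$, this path contradicts (2).

So $v\in A$. Applying (2) to paths in $X_4$ and $X_2$ shows that $v$ stabilizes the lines through both $\tilde p$ and $\tilde q$. Hence $v=1$. ∎

**Lemma 5.** *The classes $[K_2]$ and $[K_4]$ lie in $\Theta$. If $(S_3,K_3)$ is the mirror of $(S_1,K_1)$, then $[K_2]\in\mathcal C$.*

*Proof.* Lemma 1 with $H=G_2$ gives
$$[K_1^H]\,[K_2]\,[K_3^H]\,[K_4^H]=1.$$
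The last factor is classical, by Lemmas 1 and 4(3).

Let $E$ be the stabilizer in $A$ of the line of $\partial X_1$ through $\tilde q$. Let $E'$ be the stabilizer of the line of $\partial X_3$ through the initial point of $\tilde\gamma_3$. Lemma 4(2), applied to paths in $X_2$, gives $A\cap H\le E\cap E'$.

So $S_1^H$ and $S_3^H$ have cyclic fundamental groups and are planar. Thus $[K_2]\in\Theta$, and symmetrically $[K_4]\in\Theta$.

If $A\cap H\ne1$, then $E=E'$, since a nontrivial element of a free group lies in a unique maximal cyclic subgroup. So in all cases $A\cap H$ has the same index in $E$ as in $E'$. In the mirror case this says that $(S_3^H,K_3^H)$ is the mirror of $(S_1^H,K_1^H)$. As $\mathcal C$ is central, we get $[K_2]=[K_4^H]^{-1}\in\mathcal C$. ∎

Choose one reduced representative in each family of primes, and let $x$ denote its class. Lemmas 3 and 5, applied to a relation $x\theta x^{-1}\theta'=1$, give
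$$\theta\in\Theta\ \text{ and }\ x\theta x^{-1}\in\Theta\quad\Longrightarrow\quad\theta\in\mathcal C.\tag{$*$}$$

Call $x$ *symmetric* if $x^{-1}\in\Theta x\Theta$. In that case choose $\theta_x\in\Theta$ with $x\theta_xx\in\Theta$, and put $\hat x=x\theta_x$. Then $\hat x^2\in\Theta$, and $x(\theta_x\hat x^2\theta_x^{-1})x^{-1}=\hat x^2$. By $(*)$, $\hat x^2\in\mathcal C$.

**Proposition 6.** *Let $F$ be the free group on the chosen non-symmetric $x$. Let $T$ be the free product of the groups $\langle\hat x\mid\hat x^2\rangle$ over the chosen symmetric $x$. Then the natural map $F*T*(\mathcal N/\mathcal C)\to\mathcal G/\mathcal C$ is an isomorphism.*

*Proof.* The map is onto because $\mathcal N$ and the primes generate $\mathcal G$.

Write an element of the kernel as a word $w$ in elementary classes and *prime letters*. The prime letters are $x^{\pm1}$ for non-symmetric $x$, and $x=\hat x\theta_x^{-1}$ for symmetric $x$. After appending a classical letter, $w$ evaluates to $1$ in $\mathcal G$.

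We show that $w$ is trivial in the free product, by induction on the number of prime letters. If there are none, this is clear.

Otherwise, represent the prime letters by the chosen representatives or their mirrors. Insert trivial disc representatives between all letters. Lemma 3 supplies two prime letters with equal stabilizers. Permute $w$ cyclically so that one comes first, and merge the surfaces in each of the two intervening subwords. Lemma 5 now applies.

*Non-symmetric case.* Here $w=x^{\epsilon}yx^{-\epsilon}z$, and $y$ evaluates into $\mathcal C$. By induction $y=1$ in the free product. So $w=z$, which has fewer prime letters.

*Symmetric case.* Here $w=xyxz$, and $y,z$ evaluate into $\Theta$. In $\mathcal G$, both $xyx$ and $x\theta_xx$ lie in $\Theta$. Hence $x(y\theta_x^{-1})x^{-1}\in\Theta$, and $(*)$ gives $y\theta_x^{-1}\in\mathcal C$. By induction $y=\theta_x$ in the free product. So $w=\hat x^2\theta_x^{-1}z=\theta_x^{-1}z$, which has fewer prime letters. ∎

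## 5. Proofs of Theorems B and C

**Lemma 7.** *No prime of $\mathcal{FC}$ is symmetric.*

*Proof.* In $\mathcal{FC}$ we have $\Theta=1$, so a symmetric prime satisfies $x^2=1$. Let $(S,\gamma)$ be a reduced representative. Consider the relation formed by $\gamma$, a trivial disc, $\gamma$, and another trivial disc. By Lemma 3 we are in the setting of Lemma 4. We construct a reflection of $S$ and use it to show that $x=1$.

*An automorphism.* The bridges are now disjoint, and they match the feet of $X_3$ with those of $X_1$. This matching reverses cyclic order. Otherwise $X_1$, $X_3$ and three bridges would carry two cycles with nonzero intersection number.

Lift the identification $S_1\to S_3$ to the map $X_1\to X_3$ taking $\tilde\gamma_1$ to $\tilde\gamma_3$, and follow it by the matching. We obtain an order-reversing permutation $\rho$ of the feet of $X_1$, and an automorphism $\varphi$ of $A=\pi_1S$, with
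$$\rho(g\tilde p)=\varphi(g)\tilde q,\qquad \rho(g\tilde q)=\varphi(g)\tilde p.$$

*Its square is the identity.* Let $D$ be the finite set of $g\in A$ for which $\{g\tilde p,g\tilde q\}$ and $\{\tilde p,\tilde q\}$ alternate. The map $\rho^2$ preserves cyclic order, fixes $\tilde p$ and $\tilde q$, and permutes the finite set $D\tilde p$. So it fixes this set pointwise, and $\varphi^2$ fixes each element of $D$.

Each pair $\{g,g^{-1}\}\subset D$ accounts for at least one crossing of $\gamma$, with crossing loop $g^{\pm1}$. A small generic perturbation of the geodesic homotopic to $\gamma$ rel endpoints has exactly $|D|/2$ crossings. By minimality, $\gamma$ has no other crossings. Hence $D$ generates $A$, and $\varphi^2=1$.

*A reflection.* Two feet lie on the same line exactly when one of the intervals between them contains only finitely many feet. So $\rho$ permutes the boundary lines, and $\varphi$ preserves the peripheral structure.

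By the Dehn–Nielsen–Baer and Nielsen realization theorems, $\varphi$ is induced by an isometry $r$ of some hyperbolic metric on $S$ with geodesic boundary. Take the lift $\tilde r$ with $\tilde rg\tilde r^{-1}=\varphi(g)$. Then $\tilde r^2$ centralizes $A$, so $\tilde r^2=1$.

Boundary lines are determined by their stabilizers, so $\tilde r$ permutes them as $\rho$ does. Thus $\tilde r$ reverses orientation and exchanges the lines through $\tilde p$ and $\tilde q$.

Rotate all circles of $\partial S$ at unit speed in the positive direction, dragging $\gamma$ by an ambient isotopy. The points $\tilde q$ and $\tilde r(\tilde p)$ move along one line in opposite directions, so they agree at some positive or negative time. At that time $\gamma$ is homotopic rel endpoints to a geodesic reversed by $r$.

*A null-homotopy.* Glue boundary intervals about the two endpoints by means of $r$. This gives a surface $\Sigma$ with an orientation-reversing involution $r$. The closure of $\gamma$ is homotopic to $\delta\,(r\delta)^{-1}$, where $\delta$ joins two fixed points of $r$. The quotient
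$$\Sigma\times[-1,1]\,/\,(u,h)\sim(ru,-h)$$
is an oriented 3-manifold whose boundary contains $\Sigma\times\{1\}$. When pushed to the level $h=0$, the curve becomes $\delta\delta^{-1}$. Hence $x=1$, a contradiction. ∎

**Proof of Theorem C.** Proposition 6 and Lemma 7 show that the countable group $\mathcal{FC}$ is free.

Turaev's $u$-polynomial of the closure is additive and vanishes on slice strings. Its values include $t^m-mt$ for every $m\ge2$ [T1]. So $\mathcal{FC}$ has infinite rank. ∎

**Proof of Theorem B.** Proposition 6 gives the decomposition. The surjection onto $\mathcal{FC}$ kills $\mathcal N$. It also kills $T$, because $\mathcal{FC}$ is torsion-free. So $F$ maps onto $\mathcal{FC}$ and has infinite rank.

A nontrivial free product has trivial centre. Since $\mathcal C$ is central, it is the whole centre of $\mathcal{VC}$. ∎

**Proof of Corollary D.** Up to an overall sign convention, $w_K(t)-w_K(t^{-1})$ equals $u(t)-u(t^{-1})$. Any $n$ of the given knots therefore generate a subgroup of $\mathcal{FC}$ that maps onto $\mathbb Z^n$. This subgroup is free of rank $n$, so its $n$ generators form a basis. They then satisfy no relation in $\mathcal{VC}$ either. ∎

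## 6. Proof of Theorem A

We write $\doteq$ for equality up to a unit. A *norm* is a polynomial $\doteq f\bar f$, where the bar inverts the variables.

### 6.1. Two classical knots

Let $J$ be the figure-eight knot. It is negative amphichiral and fibred of genus one, with $\Delta_J=t^2-3t+1$.

Let $J'$ be the knot of Ermotti, Hongler and Weber [EHW, §2]. They show that it is positive amphichiral, with Conway polynomial
$$(4z^8+16z^6+12z^4-16z^2+1)(1-z^2)(2z^4-1)^2.$$

**Lemma 8.** *For every $n\ge1$, some irreducible $q\in\mathbb Q[s^{\pm1}]$ with $\bar q\doteq q$ divides $\Delta_{J'}(s^n)$ with odd multiplicity.*

*Proof.* Otherwise, by symmetry and Gauss's lemma, $\Delta_{J'}(s^n)=\pm s^jf(s)f(s^{-1})$ with $f\in\mathbb Z[s]$. Choose a root of unity $\xi$ of order $5^e$ such that $\zeta=\xi^n$ has order $5$.

The number $u=\zeta+\zeta^{-1}-2$ satisfies $u^2+5u+5=0$. Substituting $z^2=u$ gives
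$$\Delta_{J'}(\zeta)\doteq(56u+59)(1-u)(10u+11)^2.$$
The field norm of the right side from $\mathbb Q(\sqrt5)$ to $\mathbb Q$ is $(19\cdot139)\cdot11\cdot71^2$. Since $19$ is unramified in $\mathbb Q(\xi)$, the number $\Delta_{J'}(\zeta)$ has valuation one at some prime of $\mathbb Q(\xi)$ above $19$.

But $19\equiv-1\pmod5$ has even order in the cyclic group $(\mathbb Z/5^e)^\times$, so $-1$ is a power of it. Thus complex conjugation fixes every prime above $19$. The valuation of $f(\xi)\overline{f(\xi)}$ at such a prime is even, a contradiction. ∎

### 6.2. The virtual knot

*Infection* along an unknotted curve $\eta$ by a knot replaces a tubular neighbourhood of $\eta$ with the knot's exterior. The knot's meridian is glued to the longitude of $\eta$, and its longitude to the meridian of $\eta$. Infecting a ball along the components of an unlink gives a ball.

Let $S=(\mathbb R/10\mathbb Z)\times[-10,10]$ and $I=[-10,10]$, with coordinates $(x,y,z)$ on $S\times I$. With corners rounded, define:

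- $\kappa$, the straight arc $x=z=0$;
- $\eta$, the circle $x^2+z^2=9$ in the plane $y=0$;
- $\beta$, the band $\omega\times[-\varepsilon,\varepsilon]$, where $\omega\subset S$ is the polygonal arc through $(11,5)$, $(2,5)$, $(2,-5)$, $(11,-5)$;
- $\eta'=\partial\beta$.

The band passes once through $\eta$. Its two ends run around the annulus and are pierced by $\kappa$, with opposite signs.

The disc $\beta$ misses $\eta$. So $\eta\cup\eta'$ is an unlink in a ball $B$, namely a regular neighbourhood of the union of $\beta$ and the flat disc bounded by $\eta$.

Infect along $\eta$ by $J$ and along $\eta'$ by $J'$. Identify the result with $S\times I$ by a diffeomorphism that is the identity outside $B$. Let $K$ be the image of $\kappa$. Splices that mix the two kinds of amphichirality also occur for classical knots; see [DLS].

**Lemma 9.** $[K]^2=1$.

*Proof.* The reflection $r(x,y,z)=(x,-y,z)$ reverses $\kappa$. It preserves the longitude of $\eta$ and reverses its meridian. It reverses the longitude of $\eta'$ and preserves its meridian.

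Since $J$ is negative amphichiral and $J'$ is positive amphichiral, $r$ extends over both inserted exteriors. We obtain a diffeomorphism $r'$ of $S\times I$ that equals $r$ on the boundary and reverses $K$.

The composite $rr'$ is the identity on the boundary of the solid torus $S\times I$, so it is isotopic to the identity rel boundary. It carries $K$ to the reverse of $r(K)$, which represents $[K]^{-1}$. ∎

From now on suppose, for a contradiction, that $[K]\in\mathcal C$.

### 6.3. A slice link

Tie a classical knot representing $[K]^{-1}$ into $K$ near $(0,8,0)$. Close up by identifying the two circles of $\partial S$. The resulting knot bounds a disc in $W\times I$, where $W$ is compact and $\partial W$ is this torus.

The projection of the knot is homotopic to the circle $x=0$. By Dehn's lemma, $W=U\#Y$, where $U=(\mathbb R/10\mathbb Z)\times D^2$ and $Y$ is closed.

We may assume $W=U$. To see this, lift the disc to the cover defined by $\pi_1W\to\pi_1Y$. This cover consists of the universal cover of punctured $Y$, with a punctured copy of $U$ attached to each boundary sphere. One copy carries the boundary of the disc.

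By [BN, §2.3], the universal cover of punctured $Y$ embeds in $D^3$ with any chosen boundary sphere going to $\partial D^3$. Choose the sphere of that copy. The other spheres bound complementary balls, and the finitely many other punctured copies of $U$ met by the disc embed in these balls. This puts the disc in $U\times I$.

Now lift to $\mathbb R\times D^2\times I$, and take the two lifts of the disc corresponding to $x=0$ and $x=10$. They lie in a 4-ball $[-n,n]\times D^2\times I$. Their boundaries form a slice link $L=L_0\cup L_1\subset S^3$.

The link $L$ is obtained from two straight circles by tying local knots and infecting along lifts of $\eta$ and $\eta'$. From now on $\eta$, $\eta'$ and $\beta$ denote the lifts given by the coordinates in §6.2.

Let $R=R_0\cup R_1$ be the link obtained by all these operations except the infection along $\eta'$. Write $M_R$, $M_0$ and $M_1$ for the zero surgeries on $R$, $R_0$ and $R_1$. We need four properties.

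**(a)** *$R$ is split, so $M_R=M_0\#M_1$.* The sphere $x=5$ separates the two circles and meets no infection curve except $\eta'$.

**(b)** *$J$ is a connected summand of $R_0$.* Once $\eta'$ is ignored, $\eta$ is a meridian of the first circle.

**(c)** *In $\pi_1M_0*\pi_1M_1$, up to orientation,*
$$\eta'=\lambda\,m\,\lambda^{-1}(m')^{-1}.$$
*Here $m,m'$ are meridians of $R_1$ of the same sign, and $\lambda$ is a based longitude of the exterior of $J$ inserted at $\eta$.*

Indeed, the sphere $x=5$ cuts $\eta'$ into four arcs. The two arcs in $x<5$ are parallel. Each cuts off a rectangle $[2,5]\times[-5,5]\times\{\pm\varepsilon\}$ that is pierced once by $\eta$ and by nothing else. The two arcs in $x>5$ cut off the ends of $\beta$, each pierced once by $R_1$.

**(d)** *$L_0=R_0$ as knots, and $\Delta_{R_1}$ is a norm.* The disc $\beta$ misses $R_0$, so the last infection does not change that component. Also $\operatorname{lk}(\eta',R_1)=0$, so $\Delta_{R_1}\doteq\Delta_{L_1}$, and $L_1$ is slice.

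Let $V$ be the exterior of both slice discs, and let $V_0$ be the exterior of the disc for $L_0$. Then $V_0$ is obtained from $V$ by attaching a 2-handle along a meridian of $L_1$. It is a homology circle with boundary $M_0$.

The boundary $M=\partial V$ is $M_R$ infected along $\eta'$ by $J'$. The group of this copy of the exterior of $J'$ dies in $\pi_1V_0$, because its meridian bounds $\beta$. Hence $\pi_1M\to\pi_1V_0$ factors as
$$\pi_1M\to\pi_1M_0*\pi_1M_1\to\pi_1M_0\to\pi_1V_0.$$

### 6.4. The longitude survives

**Lemma 10.** *There are an odd prime $p$, a finite $p$-group $P$, and a surjection $\pi_1V_0\to\Gamma=P\rtimes\mathbb Z$ lifting the abelianization, under which $\lambda$ has order $p$.*

*Proof.* Put $\pi=\pi_1V_0$. Let $\mathcal A=H_1(V_0;\mathbb Q[t^{\pm1}])$, which is finite-dimensional over $\mathbb Q$.

The kernel of $H_1(M_0;\mathbb Q[t^{\pm1}])\to\mathcal A$ is isotropic for the Blanchfield form [COT, Theorem 4.4]. By (b), the Alexander module of $J$ is a summand on which this form is nonsingular. That module is simple, so it injects into $\mathcal A$.

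Write $\lambda=[a,b]$, where $a,b$ generate the group of the fibre of $J$. Their classes span a $t$-invariant plane in $\mathcal A$ on which $t$ has determinant one. Thus $a\wedge b\in\bigwedge^2\mathcal A$ is nonzero and fixed by $t$.

Let $Z\subset\bigwedge^2\mathcal A$ be the generalized eigenspace of $t$ for the eigenvalue $1$, with equivariant projection $\operatorname{pr}$. Make $\mathcal H=\mathcal A\times Z$ a group by
$$(v,w)(v',w')=(v+v',\ w+w'+\operatorname{pr}(v\wedge v')).$$

The obstruction to lifting the standard map $\pi\to\mathcal A\rtimes\mathbb Z$ to $\mathcal H\rtimes\mathbb Z$ lies in $H^2(\pi;Z)$. This group vanishes. Indeed, $Z$ is filtered by trivial modules, and $H^2(\pi;\mathbb Q)$ injects into $H^2(V_0;\mathbb Q)=0$. Any lift sends $\lambda$ to $(0,2\,a\wedge b)$, which is nontrivial.

Choose bases. Since $\pi$ is finitely generated, the group law, the action of $t^{\pm1}$ and the lift are all defined over some $\mathbb Z[1/d]$. Reduce modulo a sufficiently large prime $p$, and let $\Gamma$ be the image. ∎

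### 6.5. A finite cover and a cohomology class

The $\Gamma$-covers of $V_0$ and $M_0$ have finite-dimensional rational homology. We recall the argument of Casson and Gordon [CG].

The infinite cyclic covers have finite-dimensional $\mathbb F_p$-homology, because $V_0$ is a homology circle and $\Delta_{R_0}(1)=\pm1$. So do their $P$-covers, since $\mathbb F_p[P]$ is filtered by trivial modules. The chain complexes of these covers are finite and free over $\mathbb Z[t^{\pm1}]$. They become acyclic over $\mathbb F_p(t)$, and therefore over $\mathbb Q(t)$.

Choose a positive power $\tau\in\Gamma$ of the generator of $\mathbb Z$ that is central. Passing to a further power, we may assume that $1$ is the only root of unity among its eigenvalues on these rational homology groups.

Let $Q=\Gamma/\langle\tau^3\rangle$, a finite group. Denote the induced $Q$-covers by hats; the covers of the 3-manifolds may be disconnected. Let $\phi:\pi_1\widehat V_0\to\langle\tau^3\rangle\cong\mathbb Z$ be the natural map, and use it to define $\mathbb Q(t)$ coefficients. Then:

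- **(i)** $\widehat V_0$ and $\widehat M_0$ are $\mathbb Q(t)$-acyclic.
- **(ii)** $\tau$ acts trivially on their rational homology and cohomology.

Statement (i) restates finite-dimensionality. For (ii), the Wang sequence shows that no eigenvalue of $\tau$ is a primitive cube root of unity, while $\tau^3=1$ on these covers.

By (a), $\widehat M_R$ is $\widehat M_0$ with one copy of $M_1$ summed on for each $g\in Q$. Let $m_g$ be the meridian in that copy. The manifold $\widehat M=\partial\widehat V$ is obtained from $\widehat M_R$ by infecting each lift of $\eta'$ by $J'$.

Collapsing the inserted exteriors to solid tori gives an equivariant degree one map $\widehat M\to\widehat M_R$. It is an isomorphism on integral homology.

The elements $\tau$ and $\lambda$ generate a subgroup $\mathbb Z/3\times\mathbb Z/p$ of $Q$. Put
$$(c_0,c_1,c_2)=(1,1,-2),\qquad(d_0,\dots,d_{p-1})=(0,1,2,0,\dots,0).$$
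Define $f:Q\to\mathbb Z$ by $f(\tau^i\lambda^j)=c_id_j$ on this subgroup, and $f=0$ elsewhere. Then $(1+\tau+\tau^2)f=0$.

Since $\widehat V_0$ is $\widehat V$ with 2-handles attached along the $m_g$, there is an equivariant exact sequence
$$H^1(\widehat V;\mathbb Q)\to\mathbb Q^{Q}\to H^2(\widehat V_0;\mathbb Q).$$
It remains exact on the kernels of $1+\tau+\tau^2$, and the last of these kernels is zero by (ii). Clearing denominators gives an integer $k\ge1$ and a class $\psi\in H^1(\widehat V;\mathbb Z)$ with
$$\psi(m_g)=kf(g),\qquad(1+\tau+\tau^2)\psi=0.$$
By (ii) again, $\psi$ vanishes on the summand $H_1(\widehat M_0)$.

By (c), the lifts of $\eta'$ have homology classes $m_{g\lambda}-m_g$. So $\phi$ vanishes on them, and $\psi$ takes the values $k(f(g\lambda)-f(g))$. The nonzero values are the nine numbers $kc_ic_j$. Their absolute values are
$$k\ \text{(four times)},\qquad 2k\ \text{(four times)},\qquad 4k\ \text{(once)}.\tag{$**$}$$

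### 6.6. The contradiction

Use $(\phi,\psi)$ to define coefficients in the principal ideal domain $\Lambda=\mathbb Q(t)[s^{\pm1}]$. Let $\mathcal O$ be the order of the torsion submodule of $H_1(\widehat M;\Lambda)$.

**The order $\mathcal O$ is a norm.** Only 2-handles are attached to obtain $\widehat V_0$, so $H_2(\widehat V;\mathbb Q(t))$ injects into $H_2(\widehat V_0;\mathbb Q(t))=0$. These coefficients are the specialization $s=1$ of $\Lambda$. Hence $H_2(\widehat V;\Lambda)$ is torsion. By duality, so is $H_2(\widehat V,\widehat M;\Lambda)$.

The usual Fox–Milnor argument now applies. For $a\in H_2(\widehat V,\widehat M;\Lambda)$ and a torsion class $b\in H_1(\widehat M;\Lambda)$, the linking of $\partial a$ with $b$ equals, up to sign, the linking of $a$ with the image of $b$ in $\widehat V$. The latter pairing is nonsingular on torsion submodules.

So the kernel of $H_1(\widehat M;\Lambda)\to H_1(\widehat V;\Lambda)$ is torsion and equals its own annihilator under the nonsingular linking form of $\widehat M$. Therefore $\mathcal O$ is a norm.

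**The order $\mathcal O$ is not a norm.** By (i) and the vanishing of $\psi$ on $\widehat M_0$, the manifold $\widehat M_0$ is $\Lambda$-acyclic. Torsion submodules of $H_1$ add under connected sum, by Mayer–Vietoris. So the torsion of $H_1(\widehat M_R;\Lambda)$ has order
$$\prod_{g\in Q}\Delta_{R_1}(s^{kf(g)}),$$
which is a norm by (d).

The degree one map $\widehat M\to\widehat M_R$ is split surjective on $\Lambda$-homology. By excision, its kernel on $H_1$ is a sum of induced Alexander modules of $J'$, one for each lift of $\eta'$. A lift with $\psi$-value $n$ contributes the order $\Delta_{J'}(s^n)$, which is a unit if $n=0$. By $(**)$,
$$\mathcal O\doteq(\text{a norm})\cdot\Delta_{J'}(s^k)^4\,\Delta_{J'}(s^{2k})^4\,\Delta_{J'}(s^{4k}).$$

Take the polynomial $q$ of Lemma 8 for $n=4k$. It remains irreducible in $\Lambda$, satisfies $\bar q\doteq q$, and divides $\mathcal O$ with odd multiplicity. So $\mathcal O$ is not a norm.

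This contradiction shows that $[K]\notin\mathcal C$. Together with Lemma 9, it proves Theorem A. ∎
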